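\documentclass[english]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Convergent perturbation theory to all orders for the relativistic Coulomb problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two spinless particles of mass $m$, with relativistic kinetic
energies, scattering through the potential $\alpha/r$. Finite phase shifts for
this model were previously found to second order. We express every order beyond
the first as an absolutely convergent integral, without screening or principal
values, and prove that the series converges to the exact phase shift. For centre
of mass momentum $p\geq m$, the radius of convergence in each partial wave is
exactly the critical coupling of that wave. For $p<m$ it is at least $p/m$ times
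the critical coupling, and this factor is sharp at large angular momentum. The
series for the full amplitude converges at every nonzero angle when
$|\alpha|<(4/\pi)\min(1,p/m)$, and for $p\geq m$ its radius is exactly $4/\pi$.
We also settle an ambiguity in the earlier second-order phase shift, whose value
must be doubled.
\end{abstract}
\maketitle

\section{Introduction}

This paper has two purposes. The first is to obtain every order of perturbation
theory, in finite form, for two spinless particles of mass $m>0$ with the centre
of mass (CM) Hamiltonian
\begin{equation}
\hat H=2\sqrt{\hat k^{2}+m^{2}}+\frac{\alpha}{r}.\label{H}
\end{equation}
Here $\hat k$ is the magnitude of either particle's momentum and $r$ is the
separation. This is the spinless Salpeter, or Herbst, Hamiltonian
\cite{Herbst}, which has no known solution in closed form \cite{Lucha}.
Hoffmann \cite{Hoffmann} applied his unitary perturbation theory
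\cite{HoffmannJMP} to it and found finite phase shifts to second order. His
calculation relied on an imposed principal value rule, contained an acknowledged
ambiguity, and left the higher orders open. We will derive all orders from the
wave equation. The result is eqs.~(\ref{series}) and (\ref{cn}).

It has long been understood that the Coulomb divergences of the Born series
belong to a phase \cite{Dalitz,Dollard,Weinberg65}. Recently Lippstreu
\cite{Lippstreu} has built finite amplitudes from exact Coulomb wavefunctions,
Plestid and Qu\'ilez Lasanta \cite{Plestid} have given a subtraction scheme for
relativistic partial waves, and Prabhu and Upadhyay \cite{Prabhu} have developed
Dollard's nonrelativistic theory perturbatively. These methods remove the
divergences order by order. They do not decide whether the series for
eq.~(\ref{H}) converges.

Our second purpose is to decide that question. For Schr\"odinger operators there
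are classical convergence results \cite{JostPais,Kohn,Gesztesy}, and Sussman and
Wunsch \cite{Sussman} have proved convergence of the resolvent series at high
energy for potentials with Coulomb tails. In that setting the potential becomes
weak as the energy grows. This does not happen in eq.~(\ref{H}), whose two terms
scale in the same way at large momentum. We will prove that at CM momentum $p$
the radius of convergence in $\alpha$ of the $l$th phase shift is exactly
\begin{equation}
\alpha_{l}=4\,\frac{\Gamma(\frac l2+1)^{2}}{\Gamma(\frac l2+\frac12)^{2}}
=\frac4\pi,\ \pi,\ \frac{16}{\pi},\dots\qquad\text{for all }p\geq m.\label{alphal}
\end{equation}
These are the critical attractive couplings beyond which the partial waves
collapse \cite{Herbst,Yafaev}. For $p<m$ the radius is at least $\alpha_{l}p/m$,
and is asymptotic to that value as $l\to\infty$. We then sum the partial waves
and prove convergence for the amplitude. We know of no earlier convergence result
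for scattering by this Hamiltonian.

Several of our tools are old. Phase shifts were expressed through Fredholm
determinants by Jost and Pais \cite{JostPais}, and Weinberg \cite{Weinberg63}
related convergence to the eigenvalues of the scattering kernel. Complex scaling
was applied to scattering in \cite{Nuttall} and to the square root Hamiltonian in
\cite{Weder,Herbst}. The difficulty here is that the kernel is long ranged and
also fails to be compact at short distances. We will separate these two effects
and then rotate the mass and the energy to the imaginary axis, where the kernel
obeys a sharp bound.

We set $\hbar=c=1$. In weights such as $1+r$ and $1+k$ the unit of length is
arbitrary.

\section{Relativistic perturbation theory to all orders}

\subsection{The wave equation in the centre of mass frame}

We fix $p>0$ and $l$, and write
\begin{equation}
\omega(k)=\sqrt{k^{2}+m^{2}},\quad\omega_{p}=\omega(p),\quad
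\beta=\frac{p}{\omega_{p}},\quad a=\frac\alpha2,\quad\eta=\frac a\beta,\quad
\lambda=l+\frac12,\quad M=\max\Big(1,\frac mp\Big).
\end{equation}
On reduced radial wavefunctions in $L^{2}(0,\infty)$ we have
$\hat k^{2}=-d^{2}/dr^{2}+l(l+1)/r^{2}$, with eigenfunctions
$\langle r|k\rangle=\sqrt{2/\pi}\,kr\,j_{l}(kr)$. The wave equation at total
energy $2\omega_{p}$ is
\begin{equation}
\Big(\omega(\hat k)-\omega_{p}+\frac ar\Big)y=0.\label{wave}
\end{equation}
We call $y$ \emph{admissible} if
\begin{equation}
\int_{0}^{\infty}\frac{|y(r)|^{2}}{r(1+r)}\,dr<\infty.\label{adm}
\end{equation}
This requires finite potential energy near the origin and permits any bounded
behaviour at infinity. Equation~(\ref{wave}) is understood as an equation for
the tempered distribution $y(r)Y_{l0}/r$ on $\mathbb R^{3}$. We will show that
there is an admissible solution, unique up to a factor, and that
\begin{equation}
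y(r)=\sin\Big(pr-l\frac\pi2-\eta\ln(2pr)+\delta_{l}\Big)+o(1),
\qquad r\to\infty.\label{asym}
\end{equation}
This defines the phase shift $\delta_{l}$. It is the definition used in
\cite{Hoffmann}, once the logarithmic phase has been separated.

\subsection{Matrix elements of the Coulomb potential}

The matrix elements are $\langle k|r^{-1}|k'\rangle=q(\ln(k/k'))$, where
\begin{equation}
q(x)=\frac1\pi Q_{l}(\cosh x)
=\frac1\pi\int_{|x|}^{\infty}\frac{e^{-\lambda t}\,dt}{\sqrt{2\cosh t-2\cosh x}}
\label{q}
\end{equation}
and $Q_{l}$ is the Legendre function of the second kind (\cite{Lebedev},
section 7.4). Since $2\cosh t-2\cosh x\geq t^{2}-x^{2}$, comparison with the
integral for the Bessel function $K_{0}$ gives
\begin{equation}
0<q(x)\leq\frac1\pi K_{0}(\lambda|x|),\qquad
\lim_{l\to\infty}q(x/\lambda)=\frac1\pi K_{0}(|x|).\label{K0}
\end{equation}

We quote the following result \cite{Herbst,Yafaev}. For $0<\gamma<\frac32$ the
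operator $\hat k^{-\gamma}r^{-\gamma}$ is bounded. After the unitary change of
variable $x=\ln k$ it is a Fourier multiplier, with modulus
\begin{equation}
2^{-\gamma}\left|\frac{\Gamma(\frac12(l+\frac32-\gamma+i\tau))}
{\Gamma(\frac12(l+\frac32+\gamma+i\tau))}\right|
=\mathcal O\big((1+|\tau|)^{-\gamma}\big).\label{mellin}
\end{equation}
Put $T_{0}=\hat k^{-1/2}r^{-1/2}$. Then $T_{0}$ is injective and
$T_{0}T_{0}^{\dagger}$ is convolution by $q$, so the Fourier transform of $q$ is
\begin{equation}
\tilde q(\tau)=\frac12\left|\frac{\Gamma(\frac12(l+1+i\tau))}
{\Gamma(\frac12(l+2+i\tau))}\right|^{2}\leq\tilde q(0)=\frac1{a_{l}},
\qquad a_{l}=\frac{\alpha_{l}}2.
\end{equation}
Equation~(\ref{K0}) gives $a_{l}\geq\lambda$, and then
$a_{l}a_{l+1}=(l+1)^{2}$ gives $a_{l}<l+1$. For $n\geq2$ let $\mu_{n}$ be the
$n$-fold convolution of $q$ evaluated at zero. The Fourier transform of
$K_{0}(\lambda|x|)/\pi$ is $(\lambda^{2}+\tau^{2})^{-1/2}$, so
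\begin{equation}
\mu_{n}=\int_{-\infty}^{\infty}\frac{d\tau}{2\pi}\,\tilde q(\tau)^{n}
\leq\frac{\kappa_{n}}{\lambda^{n-1}},\qquad
\mu_{n+1}\leq\frac{\mu_{n}}{a_{l}},\qquad
\kappa_{n}=\int_{-\infty}^{\infty}\frac{d\tau}{2\pi}\,(1+\tau^{2})^{-n/2}.
\label{mu}
\end{equation}
In particular $\kappa_{2}=1/2$ and $\kappa_{3}=1/\pi$.

For a function $\varphi(k)$ we define
\begin{equation}
[\varphi]=r^{-1/2}\varphi(\hat k)\,r^{-1/2}
=T_{0}^{\dagger}\,\hat k\varphi(\hat k)\,T_{0},\qquad\text{so that}\quad
\|[\varphi]\|\leq\frac1{a_{l}}\sup_{k}|k\varphi(k)|.\label{norm}
\end{equation}
Let $\mathfrak S_{s}$ denote the Schatten classes: $\mathfrak S_{1}$ is the trace
class and $\mathfrak S_{2}$ the Hilbert--Schmidt class. An operator
$f_{1}(x)f_{2}(-i\partial_{x})$ lies in $\mathfrak S_{s}$ if
$f_{1},f_{2}\in L^{s}(\mathbb R)$ and $2\leq s<\infty$ (\cite{Simon},
theorem 4.1). With eq.~(\ref{mellin}), this puts $\varphi(\hat k)r^{-\gamma}$ in
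$\mathfrak S_{s}$ when $\gamma s>1$ and
$\int|k^{\gamma}\varphi|^{s}dk/k<\infty$. Thus
\begin{equation}
(1+\hat k)^{-1}r^{-1/2}\in\mathfrak S_{4},\qquad
(1+\hat k)^{-1}r^{-5/8}\in\mathfrak S_{2},\qquad
(1+\hat k)^{-1/2}r^{-3/8}\in\mathfrak S_{4}.\label{schatten}
\end{equation}

We say that $\varphi$ has order $j$ if $(1+k)^{j}\varphi(k)$ is bounded. If
$\varphi_{1}$ has order 2, then $[\varphi_{1}]\in\mathfrak S_{2}$. If also
$\varphi_{2}$ has order 1, then $[\varphi_{1}][\varphi_{2}]$ and
$[\varphi_{2}][\varphi_{1}]$ are trace class. This follows from
eq.~(\ref{schatten}) and H\"older's inequality, on writing the middle factor
$r^{-1}$ as $r^{-5/8}r^{-3/8}$. For $n\geq2$ functions of order 1, at least one
of which has order 2, we have
\begin{equation}
\Tr[\varphi_{1}]\cdots[\varphi_{n}]
=\int d\Pi_{n}\,\prod_{j=1}^{n}k_{j}\varphi_{j}(k_{j}),\qquad
d\Pi_{n}=\prod_{j=1}^{n}q\Big(\ln\frac{k_{j}}{k_{j+1}}\Big)\frac{dk_{j}}{k_{j}},
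\label{trace}
\end{equation}
with $0<k_{j}<\infty$ and $k_{n+1}=k_{1}$. To see this, split $k\varphi_{j}$ into
two square roots for a function of order 2, and permute cyclically so that they
stand at the two ends. The nonzero eigenvalues are unchanged, and since
$q\in L^{2}$ the result is a product of two Hilbert--Schmidt integral operators.
The integral converges absolutely, because integrating $d\Pi_{n}$ over all
variables except $k_{j}$ leaves $\mu_{n}\,dk_{j}/k_{j}$.

\subsection{Reduction to a Schr\"odinger equation}

We start from the familiar splitting of the free propagator into a
nonrelativistic pole and a regular part (see \cite{Umeda} for the massless case),
\begin{equation}
\frac1{\omega(k)-\omega_{p}}=\frac{2\omega_{p}}{k^{2}-p^{2}}+b_{1}(k),\qquad
b_{1}(k)=\frac1{\omega(k)+\omega_{p}}.
\end{equation}
The subscript will later become a scale parameter. We take $a>-a_{l}$ and define
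\begin{equation}
B_{1}=[b_{1}],\qquad
W_{1}=B_{1}(1+aB_{1})^{-1}=B_{1}-aB_{1}(1+aB_{1})^{-1}B_{1}.\label{W}
\end{equation}
The inverse exists because $0\leq B_{1}\leq1/a_{l}$. With
$T=(1+\hat k)^{-1/2}r^{-1/2}$ we have
$B_{1}=T^{\dagger}(1+\hat k)b_{1}(\hat k)T$, and hence
$W_{1}=T^{\dagger}w_{1}T$ with $w_{1}$ bounded. Let $\mathcal H_{\pm}$ be the
spaces with norms $\|(1+r)^{\pm1/2}u\|$. Since $T(1+r^{1/2})$ is bounded, $B_{1}$
and $W_{1}$ extend to bounded maps from $\mathcal H_{-}$ to $\mathcal H_{+}$. By
continuity, $1-aW_{1}$ is the inverse of $1+aB_{1}$ on $\mathcal H_{-}$.

Admissibility of $y$ means that $u=r^{-1/2}y$ lies in $\mathcal H_{-}$. We put
\begin{equation}
v=(1+aB_{1})u,\qquad h=b_{1}(\hat k)\frac yr=r^{1/2}W_{1}v,\qquad
\phi=r^{1/2}v=y+ah.
\end{equation}
The function $h$ is square integrable. It also tends to zero at infinity, as we
see by dividing $y/r$ at $r=1$. The outer part is in $L^{2}$, and
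$b_{1}(\hat k)$ maps it into the Sobolev space $H^{1}(0,\infty)$. The inner part
represents an integrable function of compact support in $\mathbb R^{3}$, and the
convolution kernel of the smooth symbol $b_{1}$ decreases rapidly away from the
origin. The same argument bounds $\sup_{r\geq2}|h|$ by a multiple of the norm of
$u$, so the decay is uniform on compact subsets of $\mathcal H_{-}$.

From $\hat k^{2}-p^{2}=\omega(\hat k)^{2}-\omega_{p}^{2}$ and
$p\eta=a\omega_{p}$ we obtain the identity
\begin{equation}
\Big(\hat k^{2}-p^{2}+\frac{2p\eta}{r}\Big)\phi-2\omega_{p}a^{2}\frac hr
=\big(\omega(\hat k)+\omega_{p}\big)
\Big(\omega(\hat k)-\omega_{p}+\frac ar\Big)y.\label{reduce}
\end{equation}
The factor $\omega(\hat k)+\omega_{p}$ is invertible on tempered distributions.
So eq.~(\ref{wave}) holds exactly when the left side vanishes. That is a
nonrelativistic Coulomb equation with an additional nonlocal term.

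Let $F(z)=F_{l}(\eta,z)$ and $H^{\pm}(z)=H_{l}^{\pm}(\eta,z)$ be the Coulomb
functions (\cite{DLMF}, chapters 13 and 33). They satisfy
\begin{equation}
F=\frac{H^{+}-H^{-}}{2i},\qquad
H^{\pm}(z)=e^{\pm i(z-l\pi/2-\eta\ln2z+\sigma_{l})}\big(1+\mathcal O(1/z)\big),
\qquad\sigma_{l}=\arg\Gamma(l+1+i\eta),\label{coul}
\end{equation}
for $0\leq\arg z\leq\pi/2$, with $F=\mathcal O(z^{l+1})$ and
$H^{\pm}=\mathcal O(z^{-l})$ at the origin. The functions and $\sigma_{l}$
continue analytically to $|\im\eta|<1$, and the estimates are locally uniform in
$\eta$. For $\zeta\neq0$ with $0\leq\arg\zeta\leq\pi/2$ we define the kernel
\begin{equation}
C_{\zeta}(r,r')=\frac2\beta\,
\frac{F(\zeta pr_{<})\,H^{+}(\zeta pr_{>})}{\sqrt{rr'}}.
\end{equation}
The estimates just given imply, locally uniformly in $\zeta$ and $\eta$,
\begin{equation}
|C_{\zeta}(r,r')|\leq\mathrm{const}\,
\big\{(1+r)(1+r')\big\}^{-\frac12+|\im\eta|}\,e^{-p|r-r'|\im\zeta}.\label{Cbound}
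\end{equation}
In particular $C_{1}$ is a Hilbert--Schmidt map from $\mathcal H_{+}$ to
$\mathcal H_{-}$ for $|\im\eta|<1/4$.

The Coulomb Green function is $F(pr_{<})H^{+}(pr_{>})/p$, and the irregular
Coulomb solution violates eq.~(\ref{adm}) at the origin, even for $l=0$. Every
admissible solution therefore satisfies
\begin{equation}
v=\mathcal N\chi+a^{2}C_{1}W_{1}v,\qquad\chi(r)=r^{-1/2}F(pr),\label{LS}
\end{equation}
for some constant $\mathcal N$. Conversely, a solution $v\in\mathcal H_{-}$ of
eq.~(\ref{LS}) makes the left side of eq.~(\ref{reduce}) vanish for $r>0$. No
distribution at the origin can remain, since the source terms are locally
integrable in $\mathbb R^{3}$ and eq.~(\ref{Cbound}) gives
$\phi/r=\mathcal O(r^{-1/2})$. Thus eq.~(\ref{LS}) is equivalent to
eq.~(\ref{wave}).

\subsection{Existence and uniqueness of the phase shifts}
\label{sec:unique}

Written out, eq.~(\ref{LS}) is
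\begin{align}
\phi(r)&=\mathcal NF(pr)+tH^{+}(pr)+\frac{2a^{2}}\beta\int_{r}^{\infty}
\big\{F(pr)H^{+}(pr')-H^{+}(pr)F(pr')\big\}h(r')\frac{dr'}{r'},\label{tail}\\
t&=\frac{2a^{2}}\beta\int_{0}^{\infty}\chi\,W_{1}v\,dr.\label{t}
\end{align}
For real $a$ and $r\geq1$ the last term of eq.~(\ref{tail}) is bounded by a
multiple of $\int_{r}^{\infty}|h|\,dr'/r'$. As $h\in L^{2}$, this is
$\mathcal O(r^{-1/2})$, and it is square integrable by Hardy's inequality.

We first show that $\mathcal N=0$ forces $v=0$. We may suppose $a\neq0$. The left
side of $\langle W_{1}v,v\rangle=a^{2}\langle W_{1}v,C_{1}W_{1}v\rangle$ is real,
while $\im C_{1}=(2/\beta)|\chi\rangle\langle\chi|$. Hence $t=0$, and $\phi$ and
$y$ are square integrable. Then $u\in L^{2}$, so $y/r\in H^{-1/2}$ and, by
eq.~(\ref{wave}), $y\in H^{1/2}$. We exclude this by Weidmann's form of the
virial argument \cite{Weidmann}. The function $y_{s}(r)=y(sr)$ solves
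eq.~(\ref{wave}) with $(m,\omega_{p})$ replaced by $(sm,s\omega_{p})$.
Subtracting the two equations as quadratic forms gives
\begin{equation}
\big\langle y,\big(\sqrt{\hat k^{2}+s^{2}m^{2}}-\omega(\hat k)\big)y_{s}\big\rangle
=(s-1)\,\omega_{p}\langle y,y_{s}\rangle.
\end{equation}
Dividing by $s-1$ and letting $s\to1$, we find
$\langle y,m^{2}\omega(\hat k)^{-1}y\rangle=\omega_{p}\|y\|^{2}$. Since
$m^{2}/\omega(k)\leq m<\omega_{p}$, it follows that $y=0$.

The operator $C_{1}W_{1}$ is compact on $\mathcal H_{-}$, so
$1-a^{2}C_{1}W_{1}$ is invertible. The admissible solutions therefore form a
space of dimension one. For $\mathcal N=1$,
\begin{equation}
y=\frac1{2i}\big\{(1+2it)H^{+}(pr)-H^{-}(pr)\big\}+o(1).\label{yas}
\end{equation}
The complex conjugate of $y$ must be a multiple of $y$, so $1+2it=e^{2i\nu}$ with
$\nu$ real. Then $e^{-i\nu}y$ has the form of eq.~(\ref{asym}), with
\begin{equation}
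\delta_{l}=\sigma_{l}+\nu.\label{split}
\end{equation}
We choose $\nu$ continuous in $a$ and zero at $a=0$.

All the quantities in eq.~(\ref{LS}) are analytic in $a$ near each real
$a>-a_{l}$. So are $u$, as an element of $\mathcal H_{-}$, and $\delta_{l}$. For
these complex $a$ the last term of eq.~(\ref{tail}) is
$\mathcal O(r^{2|\im\eta|-1/2})$, so eq.~(\ref{yas}) holds locally uniformly. By
Cauchy's formula we may expand it in powers of $a$. Thus the wavefunction is
finite at every order, and each order has the asymptotic form obtained by
expanding eq.~(\ref{asym}).

This expansion does not depend on the method used to generate it. Suppose that a
series $\sum a^{j}\tilde y_{j}$ has admissible terms, starts with the free wave,
and solves eq.~(\ref{wave}) order by order. At the first order where it differs
from ours, the difference solves the free equation and so is a multiple of the
free wave. By induction the two series differ only by a normalization factor,
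which does not alter the phase shift.

\subsection{Rotation to imaginary mass}

For real $a>-a_{l}$, eqs.~(\ref{Cbound}) and (\ref{schatten}) show that
\begin{equation}
\tilde C_{1}=r^{-1/8}C_{1}r^{-1/8},\qquad
\tilde W_{1}=r^{1/8}W_{1}r^{1/8}=(Tr^{1/8})^{\dagger}w_{1}(Tr^{1/8})
\end{equation}
are Hilbert--Schmidt on $L^{2}$. The determinant
$d=\det(1-a^{2}\tilde C_{1}\tilde W_{1})$ therefore exists. It is nonzero, since
a null vector multiplied by $r^{1/8}$ would solve eq.~(\ref{LS}) with
$\mathcal N=0$. Complex conjugation leaves $W_{1}$ unchanged and subtracts
$(4i/\beta)|\chi\rangle\langle\chi|$ from $C_{1}$. The formula for a rank one
change of a determinant gives
\begin{equation}
\bar d/d=1+2it=e^{2i\nu}.\label{dphase}
\end{equation}

We now replace $(m,p,\omega_{p})$ by $\zeta(m,p,\omega_{p})$, keeping $a$ and
$\eta$ fixed. This replaces $C_{1}$ by $C_{\zeta}$ and $b_{1}$ by
\begin{equation}
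b_{\zeta}(k)=\frac1{\sqrt{k^{2}+\zeta^{2}m^{2}}+\zeta\omega_{p}}.
\end{equation}
For $0\leq\arg\zeta\leq\pi/2$ both terms of the denominator lie in the closed
first quadrant. Its squared modulus is thus at least
$|k^{2}+\zeta^{2}m^{2}|+|\zeta|^{2}\omega_{p}^{2}\geq k^{2}+|\zeta|^{2}p^{2}$.
For $B_{\zeta}=[b_{\zeta}]$ it follows that
\begin{equation}
|kb_{\zeta}(k)|\leq1,\qquad\|B_{\zeta}\|\leq\frac1{a_{l}},\qquad
\re B_{\zeta}\geq0.\label{Bbound}
\end{equation}
So $1+aB_{\zeta}$ is invertible, and we can define
$W_{\zeta}=T^{\dagger}w_{\zeta}T$ as in eq.~(\ref{W}).

In the supremum norm, $(1+k)b_{\zeta}(k)$ is continuous in $\zeta$ on the
quadrant without its vertex and analytic in the interior. The same then holds for
$\tilde W_{\zeta}$ in $\mathfrak S_{2}$, and it holds for $\tilde C_{\zeta}$ by
eq.~(\ref{Cbound}) and dominated convergence. For positive $\zeta$ the
replacement is a unitary dilation, and the powers of $\zeta$ from the two weights
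cancel. Hence $\det(1-a^{2}\tilde C_{\zeta}\tilde W_{\zeta})=d$ on the positive
axis. By the reflection principle this is true on the whole quadrant.

We take $\zeta=i$ and define
\begin{equation}
N=\Big[\frac{2i\omega_{p}}{k^{2}+p^{2}}\Big],\qquad B=B_{i},\qquad
A=N+B=\Big[\frac{G(k)}k\Big],\label{A}
\end{equation}
where
\begin{equation}
G(k)=\begin{cases}
\dfrac{ik}{\omega_{p}-\sqrt{m^{2}-k^{2}}} & k\leq m,\\[3ex]
\dfrac{k}{\sqrt{k^{2}-m^{2}}-i\omega_{p}} & k\geq m.
\end{cases}\label{G}
\end{equation}
The operator $N$ is Hilbert--Schmidt, and $NB$ and $BN$ are trace class. The
eigenvalue problem of $-iN\geq0$ is the hydrogen problem
$(\hat k^{2}+p^{2})\varphi=(2pj/r)\varphi$, so the eigenvalues of $N$ are simple
and equal to $i/(\beta j)$, $j=l+1,l+2,\dots$. Its regularized determinant is
\begin{equation}
{\det}_{2}(1+aN)=\prod_{j>l}\Big(1+\frac{i\eta}j\Big)e^{-i\eta/j}
=\frac{l!\,e^{i\eta\psi(l+1)}}{\Gamma(l+1+i\eta)},\label{detN}
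\end{equation}
where $\psi=\Gamma'/\Gamma$.

If $\varphi$ is smooth with compact support in $(0,\infty)$, then
$\Phi=r^{1/2}C_{i}\varphi$ is regular at the origin, decays exponentially and
satisfies $(\hat k^{2}+p^{2})\Phi=2i\omega_{p}(r^{-1/2}\varphi-a\Phi/r)$. This
says that $(1+aN)C_{i}=N$. Consequently $C_{i}W_{i}$ is trace class and
\begin{equation}
(1+aN)(1-a^{2}C_{i}W_{i})=1+aN(1+aB)^{-1}=(1+aA)(1+aB)^{-1}.\label{factor}
\end{equation}
Both $\tilde C_{i}\tilde W_{i}$ and $C_{i}W_{i}$ have the same nonzero
eigenvalues as $TC_{i}T^{\dagger}w_{i}$, so $d=\det(1-a^{2}C_{i}W_{i})$. We apply
to eq.~(\ref{factor}) the product rule (\cite{Simon}, chapter 9)
\[
{\det}_{2}\{(1+X)(1+Z)\}={\det}_{2}(1+X)\,\det(1+Z)\,e^{-\Tr(1+X)Z},\qquad
X\in\mathfrak S_{2},\ Z\in\mathfrak S_{1}.
\]
It shows that ${\det}_{2}(1+aN)\,d$ is equal to
\begin{equation}
J(a)={\det}_{2}\big(1+aN(1+aB)^{-1}\big)\,
\exp\big(-a^{2}\Tr NB(1+aB)^{-1}\big).\label{J}
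\end{equation}
Equations~(\ref{split}), (\ref{dphase}) and (\ref{detN}) now give the exact
formula
\begin{equation}
\delta_{l}=\eta\,\psi(l+1)-\arg J(a)\qquad\text{for all }a>-a_{l},\label{exact}
\end{equation}
with the argument continued from $J(0)=1$. The function $J$ is also analytic in
the complex disc $|a|<a_{l}$. By eq.~(\ref{factor}), it vanishes there exactly
when $1+aA$ is not invertible.

\subsection{Calculation of the phase shifts to all orders}

If $N$ had finite rank, the logarithmic derivative of eq.~(\ref{J}) would be
$\Tr\{A(1+aA)^{-1}-B(1+aB)^{-1}-N\}$, and for small $a$ we would have
\begin{equation}
\ln J(a)=-\sum_{n=2}^{\infty}\frac{(-a)^{n}}n\Tr(A^{n}-B^{n}).\label{logJ}
\end{equation}
The spectral truncations of $N$ converge in $\mathfrak S_{2}$, and their products
with $B$ converge in $\mathfrak S_{1}$. So $J$ and each of these traces converge,
and eq.~(\ref{logJ}) holds for $N$ itself. With eq.~(\ref{trace}) we obtain
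\begin{equation}
\delta_{l}=\eta\,\psi(l+1)+\sum_{n=2}^{\infty}\frac{(-a)^{n}}n\,c_{n},
\label{series}
\end{equation}
where
\[
c_{n}=\im\Tr(A^{n}-B^{n})
=\int d\Pi_{n}\,\im\Big\{\prod_{j}G(k_{j})-\prod_{j}k_{j}b_{i}(k_{j})\Big\}.
\]

The second product can be integrated. We put $k_{j}=t_{j}k$, hold the ratios
$t_{j}$ fixed, and consider
\[
\mathcal P(z)=\prod_{j}\frac{t_{j}z}{\sqrt{t_{j}^{2}z^{2}+m^{2}}+\omega_{p}}.
\]
The product that we need is $\mathcal P(-ik)$. The function $\mathcal P$ is
analytic in the fourth quadrant, continuous up to its boundary and real on the
positive axis. It is $\mathcal O(z)$ at the origin and $1+\mathcal O(1/z)$ at
infinity. We integrate $\mathcal P(z)/z$ around this quadrant. The positive axis
contributes a real number and the large arc contributes $-i\pi/2$, so
\begin{equation}
\int_{0}^{\infty}\im\mathcal P(-ik)\,\frac{dk}k=-\frac\pi2.\label{arc}
\end{equation}
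The integral over the ratios gives $\mu_{n}$. The coefficient at every order
$n\geq2$ is therefore
\begin{equation}
c_{n}=\frac14\int_{-\infty}^{\infty}\tilde q(\tau)^{n}\,d\tau
+\int_{0}^{\infty}\frac{dk_{1}}{k_{1}}\cdots\frac{dk_{n}}{k_{n}}\,
\prod_{j=1}^{n}q\Big(\ln\frac{k_{j}}{k_{j+1}}\Big)\,
\im\prod_{j=1}^{n}G(k_{j}).\label{cn}
\end{equation}

No denominator in eq.~(\ref{cn}) can vanish. For $k\geq m$ we have
$|G|=k/\sqrt{k^{2}+p^{2}}<1$. For $k\leq m$ the Cauchy--Schwarz inequality gives
$\sqrt{m^{2}-k^{2}}+kp/m\leq\omega_{p}$, so $|G|\leq m/p$, with equality at
$k=mp/\omega_{p}$. Also $\im G>0$, and
\begin{equation}
|G|\leq M,\qquad
\int_{0}^{\infty}\im G\,\frac{dk}k
=\int_{0}^{\infty}\frac{\omega_{p}\,dk}{k^{2}+p^{2}}
+\int_{0}^{m}\frac{\sqrt{m^{2}-k^{2}}}{k^{2}+p^{2}}\,dk
=\frac\pi\beta-\frac\pi2.\label{Gbound}
\end{equation}
Telescoping gives $|\im\prod_{j}G(k_{j})|\leq M^{n-1}\sum_{j}\im G(k_{j})$. So
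the integrals in eq.~(\ref{cn}) converge absolutely, and
\begin{equation}
|c_{n}|\leq\frac{n\pi}\beta\,M^{n-1}\mu_{n}.\label{cbound}
\end{equation}

\subsection{The radius of convergence}

Let $R_{l}$ be the radius of convergence in $a$ of eq.~(\ref{series}), and let
$\varrho$ be the spectral radius of $A$. We will prove that
\begin{equation}
R_{l}=\frac1\varrho,\qquad
a_{l}\min\Big(1,\frac pm\Big)\leq R_{l}\leq a_{l}.\label{radius}
\end{equation}
For $p\geq m$ this is the result stated in eq.~(\ref{alphal}).

Equations~(\ref{norm}) and (\ref{Gbound}) give $\varrho\leq M/a_{l}$. A dilation
replaces $G(k)$ by $G(sk)$, which tends boundedly to 1 as $s\to\infty$. So
operators unitarily equivalent to $A$ converge strongly to
$T_{0}^{\dagger}T_{0}$, which is self-adjoint with spectrum $[0,1/a_{l}]$. Its
approximate eigenvectors, dilated back, are approximate eigenvectors of $A$.
Hence $\varrho\geq1/a_{l}$, and it remains to show that $R_{l}=1/\varrho$.

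With $J^{*}(a)=\overline{J(\bar a)}$, eq.~(\ref{exact}) continues to $|a|<a_{l}$
in the form
\begin{equation}
S_{l}=e^{2i\delta_{l}}=e^{2i\eta\psi(l+1)}\,\frac{J^{*}(a)}{J(a)}.\label{S}
\end{equation}
Neither $J$ nor $J^{*}$ vanishes for $|a|<1/\varrho$. Thus $R_{l}\geq1/\varrho$,
and for real $a$ in this disc the sum is the exact phase shift. To find a
singularity on the boundary we distinguish two cases.

First suppose that $\varrho>1/a_{l}$. Then $J$ has a zero $a_{*}$ with
$|a_{*}|=1/\varrho$. At any zero of $J$ in $|a|<a_{l}$, eq.~(\ref{factor}) shows
that $-1/a$ is an eigenvalue of $A$. The operator $Y=\im A=[\im G/k]$ is positive
and injective, so every eigenvalue of $A$ has positive imaginary part. The zeros
of $J$ therefore lie in the upper half plane, and those of $J^{*}$ in the lower.
They cannot cancel, and $S_{l}$ has a pole at $a_{*}$.

Now suppose that $\varrho=1/a_{l}$. We put $a=-z$ with $0<z<a_{l}$, and
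$E=(1-zA)^{-1}-1$. For $n\geq2$ the operator
$\im A^{n}=\sum_{j=0}^{n-1}A^{j}Y(A^{\dagger})^{n-1-j}$ is trace class. By
eq.~(\ref{trace}) its trace is the second term of eq.~(\ref{cn}). Since
$z\varrho<1$, we can sum over $n$ in trace norm, with the result
\begin{equation}
\frac{\psi(l+1)}\beta-\frac{d\delta_{l}}{da}
=\frac14\int_{-\infty}^{\infty}\frac{z\,\tilde q(\tau)^{2}}{1-z\,\tilde q(\tau)}\,d\tau
+\Tr\big(EY+YE^{\dagger}+EYE^{\dagger}\big).\label{deriv}
\end{equation}
The integral tends to $+\infty$ as $z\to a_{l}$, because
$\tilde q(\tau)=1/a_{l}-\mathcal O(\tau^{2})$. Using $E=zA+zAE$, we can complete
a square and write the trace as
\[
2z\re\Tr(AY)-z^{2}\Tr(A^{\dagger}YA)
+\Tr\big\{(E+zA^{\dagger})\,Y\,(E+zA^{\dagger})^{\dagger}\big\}.
\]
The first two terms stay bounded and the third is nonnegative. Hence
$d\delta_{l}/da\to-\infty$ as $a\to-a_{l}$.

This proves eq.~(\ref{radius}). Since $|dS_{l}/da|=2|d\delta_{l}/da|$ on the real
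axis, the series for $S_{l}$ also has radius $R_{l}$ in both cases.

\section{Calculation of the scattering amplitude}

The differential cross section is $|f(\theta)|^{2}$, where
\begin{equation}
f(\theta)=\frac1{2ip}\sum_{l=0}^{\infty}(2l+1)\,S_{l}\,P_{l}(\cos\theta),
\qquad\theta\neq0.\label{amp}
\end{equation}
As in the nonrelativistic problem, the sum is to be taken as a distribution on
the sphere. We need to control its large $l$ terms for complex $a$.

Equation~(\ref{q}) defines $q$ as an analytic function of $l$ for
$\re\lambda>0$, with $|q(x)|\leq K_{0}(|x|\re\lambda)/\pi$. We write the first
term of eq.~(\ref{cn}) as $\pi\mu_{n}/2$, with $\mu_{n}$ a convolution of $q$.
Then $c_{n}$ is analytic in $l$, and the proof of eq.~(\ref{cbound}) gives
\begin{equation}
|c_{n}|\leq\frac{n\pi}{2\beta}\Big(\frac M{\re\lambda}\Big)^{n-1}.
\end{equation}
Fix any $\bar a>0$. For $|a|\leq\bar a$ and $\re\lambda\geq2M\bar a+1$, the sum
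in eq.~(\ref{series}) is analytic in both variables and bounded by
$\pi\bar a/2\beta$. In that region $S_{l}=\mathcal O(|\lambda|^{s})$ with
$s=2\bar a/\beta$. Cauchy's estimates on discs of radius $l/2$ then give, for
large real $l$ and uniformly in $a$,
\begin{equation}
\partial_{l}^{\,j}S_{l}=\mathcal O(l^{s-j}),\qquad j=0,1,2,\dots.\label{symbol}
\end{equation}

Next we use the device of Yennie, Ravenhall and Wilson \cite{Yennie}. By the
Legendre recurrence, multiplication of eq.~(\ref{amp}) by $1-\cos\theta$ replaces
$S_{l}$ by
\begin{equation}
(\mathcal DS)_{l}=-\frac12(S_{l+1}-2S_{l}+S_{l-1})
-\frac{S_{l+1}-S_{l-1}}{2(2l+1)}.
\end{equation}
This sequence satisfies eq.~(\ref{symbol}) with $s-2$ in place of $s$. For
$2j>s+2$ we therefore have the absolutely convergent representation
\begin{equation}
f(\theta)=\frac1{2ip\,(1-\cos\theta)^{j}}
\sum_{l=0}^{\infty}(2l+1)\,(\mathcal D^{j}S)_{l}\,P_{l}(\cos\theta).\label{YRW}
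\end{equation}
As $j$ is arbitrary, $f$ is smooth away from the forward direction. The Gaussian
factor $e^{-\epsilon^{2}\lambda^{2}}$ used in \cite{Hoffmann} is, up to the
constant $e^{-\epsilon^{2}/4}$, the heat operator on the sphere. Inserting it in
eq.~(\ref{amp}) and letting $\epsilon\to0$ gives this same function.

We apply this argument with $\bar a>a_{0}$ and with the terms $l\leq l_{0}$
omitted, for a large $l_{0}$. The convergence in eq.~(\ref{YRW}) is then uniform
in $a$. So $f(\theta)$ is the sum of its first $l_{0}+1$ partial waves and a
function analytic for $|a|<\bar a$. Its series in $a$ thus has radius at least
$\min_{l}R_{l}$. Since $a_{l}$ increases with $l$, the series converges at every
nonzero angle for
\begin{equation}
|\alpha|<\frac4\pi\min\Big(1,\frac pm\Big).\label{ampradius}
\end{equation}

For $p\geq m$ we have $R_{0}=2/\pi$ and $R_{l}\geq\pi/2$ for $l\geq1$. Nothing
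can cancel the singularity of $S_{0}$, and the radius in $\alpha$ is exactly
$4/\pi$ at every nonzero angle. The same holds for the amplitude
$f(\theta)+f(\pi-\theta)$ of identical particles when $0<\theta<\pi$.

For $p<m$ the radius in $a$ equals $\min_{l}R_{l}$ at all but finitely many
angles. If it were larger at $l_{0}+1$ distinct angles, we could solve for
$S_{0},\dots,S_{l_{0}}$, and all of them would have a larger radius.

\section{Explicit results}

First we calculate the second-order phase shift. The Coulomb phase $\sigma_{l}$
is odd in $\eta$, and $\nu=t+\mathcal O(a^{4})$. To leading order we may use free
waves and $W_{1}=B_{1}$ in eq.~(\ref{t}), which gives
\begin{equation}
\delta_{l}^{(2)}=\frac{\pi a^{2}}\beta\int_{0}^{\infty}
\frac{q(\ln(k/p))^{2}}{\omega(k)+\omega_{p}}\,dk
=\frac\pi{2\beta}\,P\!\int_{0}^{\infty}
\frac{\mathcal V_{l}(k,p)^{2}}{2\omega(k)-2\omega_{p}}\,dk,\label{second}
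\end{equation}
where $\mathcal V_{l}(k,p)=\alpha\,q(\ln(k/p))$. The two forms agree because the
pole term is proportional to $P\int q(x)^{2}dx/\sinh x$, which vanishes since $q$
is even.

Equation~(\ref{second}) is twice eq.~(51) of \cite{Hoffmann}. It was noticed
there that rearranging the nested principal value integrals changes the answer.
The uniqueness proved in section~\ref{sec:unique} selects eq.~(\ref{second}). As
a check, eq.~(\ref{K0}) gives $\delta_{l}^{(2)}\sim\pi a^{2}/4\lambda$ at large
$l$. This is the second-order term of the classical relativistic result
$\frac\pi2(\lambda-\sqrt{\lambda^{2}-a^{2}})$. The first-order phase shift of
\cite{Hoffmann} agrees with ours.

Next we bound the error made by stopping at second order. For $M|a|<a_{l}$,
eqs.~(\ref{mu}) and (\ref{cbound}) give
\begin{equation}
\big|\delta_{l}-\eta\,\psi(l+1)-\delta_{l}^{(2)}\big|
\leq\frac{M^{2}|a|^{3}}{\beta\,\lambda^{2}\,(1-M|a|/a_{l})}.
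\end{equation}
For the electron mass, $\alpha=1/137$ and the momentum $p=5\,\mathrm{MeV}$
considered in \cite{Hoffmann}, the right side is less than
$2\times10^{-7}/(2l+1)^{2}$. For this mass and coupling, eq.~(\ref{ampradius})
guarantees convergence at all $p\geq3\,\mathrm{keV}$.

At high energy the series can be summed. As $m/p\to0$ we have
$G\to k/(k-ip)$. The complex conjugate of eq.~(\ref{arc}), taken at $m=0$, and
dominated convergence give $c_{n}\to\pi\mu_{n}$. The bound in
eq.~(\ref{cbound}) allows us to take the limit term by term, so for $|a|<a_{l}$
\begin{equation}
\lim_{p/m\to\infty}\delta_{l}=a\,\psi(l+1)
+\int_{0}^{\infty}\big\{a\,\tilde q(\tau)-\ln(1+a\,\tilde q(\tau))\big\}\,d\tau.
\end{equation}
For $l=0$ the function in this integral is
$\tilde q(\tau)=\tanh(\pi\tau/2)/\tau$.

At low energy we use units with $p=1$ and write $\beta A=\beta N+\beta B$. The
first operator is independent of $\beta$, has norm $1/(l+1)$ and has the isolated
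eigenvalue $i/(l+1)$. The second has norm at most $\beta/a_{l}$. Hence
$\beta\varrho\to1/(l+1)$, and
\begin{equation}
\lim_{\beta\to0}R_{l}/\beta=l+1.
\end{equation}
We recover the condition $|\eta|<l+1$ of the nonrelativistic theory.

Finally we show that the lower bound in eq.~(\ref{radius}) is sharp at every
momentum, in the sense that
\begin{equation}
\lim_{l\to\infty}\frac{R_{l}}{a_{l}}=\min\Big(1,\frac pm\Big).\label{sharp}
\end{equation}
Only $p<m$ needs proof. Suppose that $p/m<\xi<1$ and that $R_{l}>\xi a_{l}$ for
infinitely many $l$. The eigenvalues of $N$ give
$\|N\|_{2}^{2}\leq1/(\beta^{2}\lambda)$, and eq.~(\ref{trace}) gives
$|\Tr NB^{j}|\leq\pi\mu_{j+1}/\beta$. With the inequality
$\ln|{\det}_{2}(1+X)|\leq\frac12\|X\|_{2}^{2}$ we find, for $|a|\leq\xi a_{l}$,
\[
\ln|J(a)|\leq\frac{|a|^{2}}{2\lambda}
\Big\{\frac1{\beta^{2}(1-\xi)^{2}}+\frac\pi{\beta(1-\xi)}\Big\}\leq D\lambda,
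\]
where $D$ does not depend on $l$. For the chosen values of $l$, $\ln J$ is
analytic on this disc and vanishes at its centre. Carath\'eodory's inequality
bounds its $n$th coefficient by $2D\lambda/(\xi a_{l})^{n}$, so
\begin{equation}
\lambda^{n-1}|c_{n}|\leq2Dn\,\xi^{-n}.\label{cara}
\end{equation}

On the other hand, we can put $k_{j}=k_{1}e^{x_{j}/\lambda}$ for $j\geq2$ in
eq.~(\ref{cn}). Equations~(\ref{K0}) and (\ref{Gbound}) and dominated convergence
give
\[
\lim_{l\to\infty}\lambda^{n-1}c_{n}
=\kappa_{n}\Big\{\frac\pi2+\int_{0}^{\infty}\im\big(G(k)^{n}\big)\frac{dk}k\Big\}.
\]
The region $k>m$ contributes at most $n\pi/\beta$ to the modulus of the integral.
For $k<m$ the function $G$ is purely imaginary. For odd $n$ that region
contributes $\pm\int_{0}^{m}|G|^{n}dk/k$, and the $n$th root of this integral
tends to $m/p$. Since $\kappa_{n}^{1/n}\to1$, eq.~(\ref{cara}) requires
$m/p\leq1/\xi$. This contradiction proves eq.~(\ref{sharp}). In particular, all
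partial waves converge up to their critical couplings if and only if $p\geq m$.

\section{Conclusions}

Our first purpose was to extend the finite perturbation theory of this model to
all orders. For every coupling above the collapse threshold, the wave equation
determines the phase shift uniquely, and eq.~(\ref{exact}) gives it as the phase
of a determinant. Its expansion coefficients are the absolutely convergent
integrals of eq.~(\ref{cn}). No rule for singular integrals has to be imposed,
and the second-order ambiguity is removed.

Our second purpose was to find where the series converges. For $p\geq m$ it
converges up to the coupling at which the partial wave collapses, and no further.
The full amplitude then has radius of convergence $4/\pi$. For $p<m$ we have
identified the radius through the spectrum of one explicit operator, bounded it,
and found its limits at low energy and at large $l$. We have not found a closed
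form for it in that range.

These results concern the stationary wavefunctions, phase shifts and amplitude.
We make no claim about convergence of the operator series for the unitary
generator of \cite{Hoffmann,HoffmannJMP}. The model also omits spin, retardation
and radiation, which a description of two electrons would need.

\end{document}
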